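\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cR}{\mathcal R}
\newcommand{\sier}{Sierpi\'nski}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}

\title[K3 automorphism groups and winding numbers]{Automorphism groups of K3 surfaces up to quasi-isometry via winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

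\begin{abstract}
Kikuta proved that the hyperbolic automorphism groups of K3 surfaces of Picard rank 4 fall into infinitely many quasi-isometry classes, already for surfaces of \sier\ type. We give a short proof that quotes no rigidity theorem. A count of winding numbers shows that, for these surfaces, the intersection numbers of $(-2)$-curves are quasi-isometry invariants. A congruence then makes the least of them arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Automorphism groups of K3 surfaces}

The Torelli theorem \cite{PS71} turns the automorphism group of a complex projective K3 surface $X$ into an object of hyperbolic geometry. The N\'eron--Severi lattice $\NS(X)$, of rank $\rho(X)$, defines a hyperbolic space of dimension $\rho(X)-1$, in which the nef cone is a convex polyhedron. Up to finite kernel and finite index, $\Aut(X)$ is the group of integral symmetries of this polyhedron \cite{Ste85}. Its ideal boundary is often a fractal; see Takatsu \cite{Tak23} and Amerik--Soldatenkov--Verbitsky \cite{ASV24}.

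\subsection{Quasi-isometry classes in Picard rank 4}

Kikuta \cite{Kik26} proposed to classify these groups up to quasi-isometry. Let $Q_\rho$ count the quasi-isometry classes of non-elementary hyperbolic groups $\Aut(X)$ with $\rho(X)=\rho$. He showed that $Q_\rho$ is finite for $\rho\le3$ and, using work of Fujiwara--Oguiso--Yu, for $\rho\ge6$. His main theorem says that rank 4 behaves differently. Write $\cR_X$ for the set of $(-2)$-curves on $X$.

\begin{definition}[Kikuta]
A K3 surface $X$ is \emph{of \sier\ type} if $\rho(X)\ge4$, the set $\cR_X$ is nonempty, and $(C,E)\ge3$ whenever $C,E\in\cR_X$ are distinct.
\end{definition}

\begin{thmA}[{\cite[Theorem A]{Kik26}}]
There is an infinite sequence of complex K3 surfaces of \sier\ type with Picard rank 4 such that all their automorphism groups are non-elementary hyperbolic and no two of these groups are quasi-isometric. In particular, $Q_4=\infty$.
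\end{thmA}

The purpose of this paper is to give a simpler proof of Theorem A. We deduce it from the following statement. A lattice is called \emph{anisotropic} if it has no nonzero vector of square zero.

\begin{thmB}
Let $X$ and $X'$ be complex K3 surfaces of \sier\ type whose N\'eron--Severi lattices are anisotropic of rank 4. If $\Aut(X)$ and $\Aut(X')$ are quasi-isometric, then some bijection $\cR_X\to\cR_{X'}$ preserves all intersection numbers.
\end{thmB}

For each odd prime $p$ we write down a diagonal lattice in which distinct $(-2)$-curves meet at least $2p^2-2$ times, and Theorem A follows. These lattices are all rationally isometric. So infinitely many classes occur within a single rational quadratic space, whereas the examples in \cite{Kik26} are separated by their determinants modulo squares.

\subsection{Rigidity and earlier work}

Kikuta derives Theorem A from the following theorem, which also implies Theorem B.

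\begin{thmC}[{\cite[Theorem D]{Kik26}}]
For K3 surfaces $X,X'$ of \sier\ type over arbitrary algebraically closed fields, these statements are equivalent:
\begin{enumerate}
\item[(i)] $\Aut(X)$ and $\Aut(X')$ are quasi-isometric;
\item[(ii)] some isometry $\NS(X)_\QQ\to\NS(X')_\QQ$ maps the integral vectors of square $-2$ onto the integral vectors of square $-2$;
\item[(iii)] $\rho(X)=\rho(X')$, and a M\"obius transformation maps the limit set of $\Aut(X)$ onto that of $\Aut(X')$.
\end{enumerate}
\end{thmC}

His proof uses geometrical finiteness, the Baragar--Takatsu description of the nef boundary, genus-one fibrations, relative hyperbolicity and Ahlfors' measure theorem. Its decisive input is the theorem of Bonk--Kleiner--Merenkov \cite{BKM09} that quasisymmetric maps between Schottky sets of measure zero are M\"obius. That theorem is proved by extending the map quasiconformally through an infinite reflection group and then differentiating it. Closely related rigidity theorems for hyperbolic manifolds with geodesic boundary are due to Kapovich--Kleiner--Leeb--Schwartz (see \cite[\S1]{BKM09}) and to Frigerio \cite{Fri06}.

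Our proof of Theorems A and B uses none of these results. We keep Kikuta's idea of passing to a quasisymmetric map $f$ between round carpets. We place each carpet in an annulus and observe that $f(z)/z$ takes its values in a set of area zero. Thus $f(z)-\lambda z$ has no zero on the carpet for almost every $\lambda$, and the argument principle applies. It shows that corresponding holes subtend the same angle at the origin, which forces the two annuli to be equal. Apart from elementary topology and measure theory, we quote only the standard facts in Subsections \ref{ss:k3} and \ref{ss:qi}.

Counting fixed points on circles to prove rigidity is the method of Strebel \cite{Str51} and He--Schramm \cite{HS93} for conformal maps of circle domains. The closest precedent for carpets is Merenkov's work \cite{Mer12}, which combines this method with transboundary modulus and conformal maps of finitely connected domains. Our Proposition \ref{prop:annulus} is a special case of \cite[Theorem 1.1]{BKM09}. What we add is its direct proof, in which Lemma \ref{lem:null} allows the count to be made on the carpet itself, together with the lattices of Section \ref{s:four}.

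\subsection{Organization of the paper}

Section \ref{s:prelim} contains standard material. Theorem B is proved in Section \ref{s:type} and Theorem A in Section \ref{s:four}. Section \ref{s:general} is a complement and is not needed for either. It recovers the whole of Theorem C from the nef chamber by known, less elementary arguments.

\subsection*{AI disclosure}
This paper was written by an AI system.

\section{Preliminaries}\label{s:prelim}

Until Section \ref{s:general}, K3 surfaces are complex and projective.

\subsection{The nef chamber}\label{ss:k3}

Let $\HH_X$ be the sheet of $\{x\in\NS(X)_\RR\mid x^2=1\}$ that meets the ample cone. It is a hyperbolic space, and its ideal boundary is the sphere of isotropic rays $[v]$ in the closed positive cone. Let $G_X$ be the group of isometries of $\NS(X)$ preserving $\HH_X$. A \emph{root} is a vector $r\in\NS(X)$ with $r^2=-2$. The reflections $s_r$ in the roots generate a normal subgroup $W_X$ of $G_X$. The \emph{nef chamber} and its stabilizer are
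\[
 D_X=\{x\in\HH_X\mid (x,C)\ge0\text{ for all }C\in\cR_X\},\qquad
 A_X=\{g\in G_X\mid gD_X=D_X\}.
\]
We use four classical facts.
\begin{enumerate}
\item[(K1)] $D_X$ is a closed chamber of the locally finite arrangement of the hyperplanes $r^\perp$, and it meets each $W_X$-orbit exactly once. Hence $G_X=W_X\rtimes A_X$. The reflections $s_C$, $C\in\cR_X$, are Coxeter generators of $W_X$, and the set of roots is $W_X\cR_X$ \cite[Chapter 8]{Huy16}.
\item[(K2)] The map $\Aut(X)\to A_X$ has finite kernel, and its image has finite index \cite{PS71,Ste85}.
\item[(K3)] If $\rho(X)\ge3$, then $G_X$ acts properly on $\HH_X$ with quotient of finite volume. The quotient is compact if $\NS(X)$ is anisotropic \cite{BHC62}.
\item[(K4)] Every even lattice of signature $(1,3)$ is the N\'eron--Severi lattice of a complex K3 surface \cite[Corollary 14.3.1]{Huy16}.
\end{enumerate}

\subsection{Quasi-isometries}\label{ss:qi}

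A homeomorphism $f$ of metric spaces is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
\[
 d(x,a)\le t\,d(x,b)\quad\Longrightarrow\quad d(f(x),f(a))\le\eta(t)\,d(f(x),f(b)).
\]
This property survives composition with bi-Lipschitz maps. In particular, it survives M\"obius transformations of the sphere, and the passage from the chordal to the Euclidean metric on a bounded subset of $\CC$.

A closed convex set $D\subset\HH^n$ is a proper geodesic Gromov hyperbolic space. Its Gromov boundary is its ideal boundary in $\Sph^{n-1}$, on which the chordal metric is visual. We use two general facts.
\begin{enumerate}
\item[(Q1)] A group acting properly and cocompactly by isometries on $D$ is finitely generated and quasi-isometric to $D$ \cite[Proposition I.8.19]{BH99}.
\item[(Q2)] A quasi-isometry between two such convex sets induces a quasisymmetric homeomorphism of their ideal boundaries \cite[Theorem 6.5]{BS00}.
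\end{enumerate}

\subsection{Round carpets}

Consider a set $\Lambda=\Sph^m\setminus\bigcup_iB_i$, where $m\ge2$ and the \emph{holes} $B_i$ are round open balls of radius less than $\pi$ with pairwise disjoint closures. By comparing volumes, only finitely many holes have diameter above a given positive bound. If $m=2$ and $\Lambda$ has area zero, we call $\Lambda$ a \emph{null carpet}. A null carpet has infinitely many holes, since finitely many disjoint closed discs cannot cover $\Sph^2$.

The next two lemmas are known, and we include their short proofs.

\begin{lemma}[{cf.\ \cite{Why58} and \cite[\S2]{BKM09}}]\label{lem:holes}
Every homeomorphism $f:\Lambda\to\Lambda'$ between two such subsets of $\Sph^m$ extends to a homeomorphism of $\Sph^m$. In particular, it induces a bijection between their holes.
\end{lemma}

\begin{proof}
We claim that a topological $(m-1)$-sphere $J\subset\Lambda$ bounds a hole if and only if $\Lambda\setminus J$ is connected. If $\Lambda\setminus J$ is connected, then one of the two components of $\Sph^m\setminus J$ misses $\Lambda$, and this component is a hole with boundary $J$. Conversely, let $J=\partial B_j$. A continuous function $\Lambda\setminus J\to\{0,1\}$ is constant on each $\partial B_i$ with $i\ne j$. Extended to $B_i$ by that constant, it becomes continuous on the connected set $\Sph^m\setminus\overline{B_j}$. So it is constant.

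By the claim, the holes can be labelled so that $f(\partial B_i)=\partial B_i'$. Extend $f$ radially over each hole. The resulting bijection of $\Sph^m$ is continuous, because only finitely many $B_i'$ have diameter above any given positive bound.
\end{proof}

\begin{lemma}[{Circle index lemma, \cite[Lemma 2.2]{HS93}}]\label{lem:index}
Let $\gamma,\gamma':\Sph^1\to\CC$ be counterclockwise homeomorphisms onto two round circles, with $\gamma(t)\ne\gamma'(t)$ for all $t$. Then the winding number of $\gamma'-\gamma$ about $0$ is nonnegative. It equals $1$ if one circle lies strictly inside the other.
\end{lemma}

\begin{proof}
After a small translation of $\gamma'$, the circles are disjoint or cross at two points. If they are disjoint, shrink one of least radius to its centre. The winding number is then seen to be $1$ if they are nested and $0$ otherwise.

If they cross, choose coordinates in which they meet at $\pm ih$ and have real centres $c<c'$. Slide the centres to $-1$ and $1$, keeping $c<c'$ and keeping both circles through $\pm ih$. Carry $\gamma$ and $\gamma'$ along by homeomorphisms fixing $\pm ih$. The circles meet nowhere else, so $\gamma'-\gamma$ never vanishes during this deformation.

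Now the second circle is the first one translated to the right. If $\gamma'(t)-\gamma(t)$ is real and negative, then $\gamma(t)$ is on the open right half of its circle and $\gamma'(t)$ is on the open left half of its circle. Hence $\operatorname{Im}(\gamma'-\gamma)$ is strictly decreasing near $t$. So $\gamma'-\gamma$ crosses the negative real axis only counterclockwise.
\end{proof}

\section{K3 surfaces of \sier\ type}\label{s:type}

\subsection{The boundary of the nef chamber}

Let $X$ be of \sier\ type. Each $C\in\cR_X$ defines a round open ball $B_C=\{[v]\mid(v,C)<0\}$ in $\partial_\infty\HH_X$, and the ideal boundary of $D_X$ is
\[
 \Lambda_X=\partial_\infty\HH_X\setminus\bigcup_{C\in\cR_X}B_C.
\]
These balls have disjoint closures. Indeed, for $C\ne E$ the effective class $C+E$ has square $2(C,E)-4>0$. Thus $(v,C)+(v,E)>0$ at every ideal point $[v]$.

\begin{lemma}\label{lem:chamber}
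Suppose in addition that $\NS(X)$ is anisotropic of rank 4. Then $\Aut(X)$ is a non-elementary hyperbolic group quasi-isometric to $D_X$, and $\Lambda_X$ is a null carpet.
\end{lemma}

\begin{proof}
Let $q:\HH_X\to D_X$ send $x$ to the point of $W_Xx$ that lies in $D_X$. By (K1), $q$ is continuous and $q(wax)=aq(x)$ for $w\in W_X$ and $a\in A_X$. By (K3), $\HH_X=G_XK$ for a compact set $K$, and therefore $D_X=A_Xq(K)$. By (K2) and (Q1), $\Aut(X)$ is quasi-isometric to $D_X$, so it is hyperbolic. It is non-elementary because its boundary $\Lambda_X$ contains a circle $\partial B_C$.

By cocompactness, every $x\in D_X$ is within a fixed distance of some plane $C^\perp$ with $C\in\cR_X$. Seen from $x$, the disc $B_C$ then has visual measure at least a fixed $\delta>0$. So $\Lambda_X$ has visual measure at most $1-\delta$ from every point of $D_X$.

Given $\xi\in\Lambda_X$, use the upper half-space model with $\xi=0$ and $(0,1)\in D_X$. By convexity, $(0,t)\in D_X$ for $0<t\le1$. The visual measure from $(0,t)$ has density $t^2/\bigl(\pi(t^2+|z|^2)^2\bigr)$ on $\CC$. If $\xi$ were a Lebesgue density point of $\Lambda_X$, the visual measure of $\Lambda_X$ would therefore tend to $1$ as $t\to0$. Hence $\Lambda_X$ has no density point, and its area is zero.
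\end{proof}

\subsection{Rigidity}

Quasisymmetry enters the proof only through the following covering estimate.

\begin{lemma}\label{lem:null}
Let $f:\Lambda\to\Lambda'$ be a quasisymmetric homeomorphism between compact subsets of $\CC\setminus\{0\}$ of area zero. Then $\{f(z)/z\mid z\in\Lambda\}$ has area zero.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_N$ be a maximal set of points of $\Lambda$ at mutual distances at least $\varepsilon$. The sets $U_k=\{z\in\Lambda\mid|z-z_k|<\varepsilon\}$ cover $\Lambda$. Put
\[
 m_k=\sup_{z\in U_k}|f(z)-f(z_k)|.
\]
Quasisymmetry gives $m_k\le\eta(1)|f(z_l)-f(z_k)|$ for $l\ne k$. So the open discs with centres $f(z_k)$ and radii $m_k/(2\eta(1))$ are disjoint. By uniform continuity, they lie in any prescribed neighbourhood of $\Lambda'$ once $\varepsilon$ is small. Since $\Lambda'$ has area zero, $\sum_km_k^2\to0$ as $\varepsilon\to0$. In the same way, the disjoint discs with centres $z_k$ and radius $\varepsilon/2$ show that $N\varepsilon^2\to0$.

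The function $f(z)/z$ maps $U_k$ into a disc of radius $K(m_k+\varepsilon)$, where $K$ depends only on $\Lambda$ and $\Lambda'$. The total area of these discs tends to zero.
\end{proof}

\begin{proposition}\label{prop:annulus}
Let $\Lambda,\Lambda'\subset\CC\cup\{\infty\}$ be null carpets with holes $(B_i)_{i\ge0}$ and $(B'_i)_{i\ge0}$, where
\[
 B_0=B_0'=\{|z|<1\},\qquad B_1=\{|z|>R\},\qquad B_1'=\{|z|>R'\}.
\]
If a quasisymmetric homeomorphism $f:\Lambda\to\Lambda'$ maps each $\partial B_i$ onto $\partial B_i'$, then $R=R'$.
\end{proposition}

\begin{proof}
Extend $f$ to a homeomorphism $F$ of the sphere by Lemma \ref{lem:holes}. After applying complex conjugation to the target if necessary, $F$ preserves orientation. It then maps each $\partial B_i$, run counterclockwise in $\CC$, onto $\partial B_i'$ run counterclockwise.

For $i\ge2$, let $c_i$ and $c_i'$ be the Euclidean centres of $B_i$ and $B_i'$. We claim that
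\begin{equation}\label{eq:similar}
 B_i'=(c_i'/c_i)\,B_i\qquad(i\ge2).
\end{equation}
Suppose that this fails for $i=j$. The two sides are then concentric discs of different radii. So for all $\lambda$ close to $c_j'/c_j$, one of the circles $\lambda\,\partial B_j$ and $\partial B_j'$ lies strictly inside the other. By Lemma \ref{lem:null}, we can choose such a $\lambda$ so that $|\lambda|\notin\{0,1,R'/R\}$ and
\[
 u(z)=F(z)-\lambda z
\]
has no zero on $\Lambda$. The zeros of $u$ in the annulus $1\le|z|\le R$ form a compact set covered by the holes. They therefore lie in $B_2\cup\dots\cup B_N$ for some $N\ge j$.

Let $w_i$ be the winding number of $u$ along the counterclockwise circle $\partial B_i$. Since $u$ is continuous and nonzero on the annulus with $B_2,\dots,B_N$ removed,
\[
 w_1-w_0=w_2+\dots+w_N.
\]
Apply Lemma \ref{lem:index} to the maps $\lambda z$ and $F(z)$ on each $\partial B_i$. It gives $w_i\ge0$ for all $i$, and $w_j=1$. For $i=0$ and $i=1$ the two image circles are concentric with different radii, so $w_0=w_1=1$. We obtain $0\ge1$. This contradiction proves \eqref{eq:similar}.

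The measure $\mu=|z|^{-2}dx\,dy$ is invariant under multiplication by nonzero complex numbers. Since both carpets have area zero, \eqref{eq:similar} gives
\[
 2\pi\log R=\sum_{i\ge2}\mu(B_i)=\sum_{i\ge2}\mu(B_i')=2\pi\log R'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{lem:chamber} and (Q2), there is a quasisymmetric homeomorphism between the null carpets $\Lambda_X$ and $\Lambda_{X'}$. By Lemma \ref{lem:holes}, it induces a bijection $C\mapsto C'$ from $\cR_X$ to $\cR_{X'}$.

Let $C\ne E$. Choose M\"obius coordinates on the two spheres in which $B_C$ and $B_{C'}$ are the unit disc, $B_E=\{|z|>R\}$ and $B_{E'}=\{|z|>R'\}$. In the upper half-space, $C^\perp$ and $E^\perp$ are concentric hemispheres of radii $1$ and $R$, so their distance is $\log R$. In the hyperboloid model, the hyperbolic cosine of this distance is $(C,E)/2$. Thus $(C,E)=R+1/R$, and likewise $(C',E')=R'+1/R'$. These numbers agree by Proposition \ref{prop:annulus}.
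\end{proof}

\section{Infinitely many classes in Picard rank 4}\label{s:four}

For an odd prime $p$, consider the even lattice of signature $(1,3)$
\[
 L_p=\langle-2\rangle\oplus\langle-2p^2\rangle\oplus\langle-2p^2\rangle\oplus\langle14p^2\rangle.
\]
Its first basis vector is a root.

\begin{lemma}\label{lem:lattice}
The lattice $L_p$ is anisotropic, and $|(r,s)|\ge2p^2-2$ for all roots $r\ne\pm s$.
\end{lemma}

\begin{proof}
A nonzero isotropic vector would give integers $a,b,c,d$, not all even, with $a^2+b^2+c^2=7d^2$. Then $8$ divides $a^2+b^2+c^2+d^2$. Reduction modulo $4$ shows that all four integers are odd, and then the sum is $4$ modulo $8$. This is a contradiction.

The first coordinate $x$ of a root satisfies $x^2\equiv1\pmod{p^2}$, so $x\equiv\pm1\pmod{p^2}$. Hence $(r,s)\equiv\pm2\pmod{2p^2}$ for any two roots. If $(r,s)=\pm2$, then $(r\pm s)^2=0$, so $r=\mp s$ by anisotropy. In all other cases $|(r,s)|\ge2p^2-2$.
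\end{proof}

\begin{proof}[Proof of Theorem A]
By (K4), there is a complex K3 surface $X_p$ with $\NS(X_p)\cong L_p$. It contains a $(-2)$-curve by (K1). Distinct irreducible curves meet nonnegatively, so Lemma \ref{lem:lattice} shows that $X_p$ is of \sier\ type. By Lemma \ref{lem:chamber}, $\Aut(X_p)$ is non-elementary hyperbolic and $\cR_{X_p}$ is infinite. The integer
\[
 n_p=\min\{(C,E)\mid C,E\in\cR_{X_p},\ C\ne E\}
\]
is at least $2p^2-2$. So there is an infinite set of primes on which $p\mapsto n_p$ is injective. By Theorem B, the corresponding groups $\Aut(X_p)$ are pairwise non-quasi-isometric.
\end{proof}

\section{Complement: the general rigidity theorem}\label{s:general}

Theorem C also allows cusps, Picard rank 5 and positive characteristic. Our winding number argument is planar and does not reach rank 5. We show here that the known argument of Kapovich--Kleiner--Leeb--Schwartz and Frigerio \cite{Fri06}, modelled on \cite{Sch95}, applies directly to the nef chamber. The two lattice-theoretic implications follow Kikuta \cite{Kik26}.

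Let $X$ be of \sier\ type over an algebraically closed field. Facts (K1) and (K3) remain true, and so does (K2) when $\rho(X)\le20$ \cite[\S6]{LM18}.

\subsection{The quotient of the nef chamber}

\begin{lemma}\label{lem:wall}
No nonzero isotropic vector of $\NS(X)$ is orthogonal to a curve $C\in\cR_X$. Consequently $\rho(X)\in\{4,5\}$.
\end{lemma}

\begin{proof}
Let $e$ be such a vector, chosen in the closed positive cone. Then $[e]\in\partial B_C$, so $(e,E)>0$ for every other $(-2)$-curve $E$. An irreducible curve of nonnegative square also meets $e$ positively, unless it is proportional to $e$. For large $N$, the root $Ne-C$ is effective by Riemann--Roch. It is orthogonal to $e$, so $Ne-C=aC+be$ with $a\ge0$. Pairing with $C$ gives $2=-2a$, which is impossible. Finally, the indefinite anisotropic lattice $C^\perp\cap\NS(X)$ has rank at most 4 by Meyer's theorem.
\end{proof}

Let $\Gamma$ be the kernel of reduction modulo 3 on $A_X$. It is torsion-free of finite index. Then $M=D_X/\Gamma$ is a complete hyperbolic manifold of dimension $n=\rho(X)-1$ with nonempty totally geodesic boundary. Its volume is finite by (K1) and (K3). We quote two facts about such manifolds.
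\begin{enumerate}
\item[(M1)] $M$ consists of a compact part and finitely many cusps, $\partial M$ has finite volume, and the limit set of $\Gamma$ is the ideal boundary of the universal cover (Kojima; see \cite[\S2]{Fri06}).
\item[(M2)] If two such manifolds of the same dimension $n\ge3$ have compact boundaries and quasi-isometric fundamental groups, then their universal covers are quasi-isometric. This is Schwartz's extension over horoballs \cite{Sch95}, in the form of \cite[\S3]{Fri06}.
\end{enumerate}
By (M1), the limit set of $\Aut(X)$ is $\Lambda_X$. In particular $\cR_X$ has at least two elements, since the limit set of a group fixing $C$ lies in $\partial B_C$. A cusp of $\partial M$ would give a parabolic element of $\Gamma$ fixing some $C\in\cR_X$. Its fixed isotropic ray would be rational and orthogonal to $C$. So $\partial M$ is compact by Lemma \ref{lem:wall}.

\subsection{Proof of Theorem C}

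We mark objects attached to $X'$ with a prime.

\smallskip
(i)$\Rightarrow$(iii). The group $\Gamma$ has cohomological dimension $n-1$, because $M$ is aspherical with nonempty boundary and $\Gamma$ contains the fundamental group of a closed hyperbolic $(n-1)$-manifold. For groups with finite classifying spaces, cohomological dimension is a quasi-isometry invariant \cite{Ger93}. Hence $n=n'$, and (M2) gives a quasi-isometry $f:D_X\to D_{X'}$.

By Lemma \ref{lem:holes}, the boundary map of $f$ induces a bijection $C\mapsto C'$. Each wall $C^\perp$ is a union of complete geodesics. By stability of quasi-geodesics \cite[Theorem III.H.1.7]{BH99}, $f$ maps it into the $\kappa$-neighbourhood of $(C')^\perp$, with $\kappa$ independent of $C$. Since the walls are disjoint, $W_X$ is the free product of the groups $\langle s_C\rangle$. Thus $s_C\mapsto s_{C'}$ defines an isomorphism $w\mapsto w'$ from $W_X$ to $W_{X'}$. Put
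\[
 F(wx)=w'f(x)\qquad(w\in W_X,\ x\in D_X).
\]
On a wall there are two possible values, at most $2\kappa$ apart, and we choose either. Distinct walls of a chamber are at distance at least $\operatorname{arcosh}(3/2)$, so $F$ is coarsely Lipschitz. The same construction applied to a quasi-inverse of $f$ gives a coarsely Lipschitz quasi-inverse of $F$. So $F:\HH_X\to\HH_{X'}$ is a quasi-isometry.

Its boundary map $h$ is quasisymmetric, sends $\Lambda_X$ onto $\Lambda_{X'}$, and satisfies $hw=w'h$. In particular, $h$ maps the sphere fixed by any root reflection onto a round sphere. A quasisymmetric homeomorphism of $\Sph^{n-1}$, $n\ge3$, has an invertible derivative almost everywhere, and it is M\"obius if this derivative is almost everywhere a similarity \cite{Geh62,Vai71}.

Let $\xi$ be a point with invertible derivative which is not one of the countably many parabolic fixed points of $G_X$. Choose upper half-space coordinates with $\xi=h(\xi)=0$. The vertical ray to $\xi$ returns at arbitrarily small heights to a fixed neighbourhood of a $G_X$-orbit. So there are $t_k\to0$ and $g_k\in G_X$ such that the isometries $t_k^{-1}g_k$ converge to an isometry $g$. Choose $C\in\cR_X$ such that $S=g(\partial B_C)$ avoids $\infty$. As $g_kC$ is a root, the sets $t_k^{-1}h(g_k\partial B_C)$ are round spheres. They converge to the ellipsoid $dh_0(S)$, which is therefore round. Thus $dh_0$ is a similarity, and $h$ is M\"obius.

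\smallskip
(iii)$\Rightarrow$(ii). The M\"obius transformation is induced by a linear isometry $T:\NS(X)_\RR\to\NS(X')_\RR$. It matches the holes, and $B_C$ determines the vector $C$ of square $-2$. So $T\cR_X=\cR_{X'}$, and by (K1) $T$ matches all the roots. To see that $T$ is rational, it suffices to show that $\cR_X$ spans $\NS(X)_\RR$. Its span is $\Gamma$-invariant and contains a vector $C+E$ of positive square. It therefore contains every ray of the limit set, and in particular the rays of $\partial B_C$. These span $C^\perp$, and together with $C$ they span $\NS(X)_\RR$.

\smallskip
(ii)$\Rightarrow$(i). Compose the rational isometry with $\pm1$ and with an element of $W_{X'}$ so that it identifies $D_X$ with $D_{X'}$. The two N\'eron--Severi lattices are then commensurable in one rational quadratic space. So $G_X$ and $G_{X'}$ are commensurable, and hence so are the stabilizers $A_X$ and $A_{X'}$ of the common chamber. Now (K2) gives (i). \qed

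\end{document}
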